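\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sB}{\mathsf s}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}

\title{Hawking fluxes and $W_\infty$ anomalies at arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the anomalies of the $W_\infty$ currents that carry the moments of two--dimensional Hawking radiation, for all spins and beyond linear order in their sources. We obtain the covariant divergence of the spin $s$ current in closed form and find a c--number term only for $s=2$. We then prove the conjecture of Bonora and Cvitan that currents of spin $s\ge3$ admit no trace anomaly. This persists at second order in the sources, and at third order unless spin 3 is involved, in which case we exhibit a nontrivial cocycle. Finally we impose the full $W_\infty$ gauge symmetry and solve the consistency conditions to all orders. There is exactly one anomaly for each chirality, and its coefficient fixes every moment of the radiation.
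\end{abstract}

\section{Introduction}

The energy flux of Hawking radiation \cite{Hawking} can be recovered in two dimensions from the trace anomaly \cite{CF} or from the gravitational anomaly \cite{RW}. Iso, Morita and Umetsu observed that the higher moments of the Planck spectrum are fluxes of higher spin currents \cite{IMU1}. For fermionic currents up to spin 4 they also found anomalous terms in the traces and divergences \cite{IMU2,IMU3}.

Bonora and Cvitan \cite{BC} used instead the $W_\infty$ currents of a complex boson. They found no anomalous term for spins 3 to 6. By solving the consistency conditions at linear order in the source, they showed that the spin 4 current admits no true trace anomaly, and they conjectured the same for all higher spins. With Pallua and Smoli\'c they treated diffeomorphism anomalies for spin 4, with an extension to other spins under additional assumptions \cite{BCPS1}, and then fermionic currents \cite{BCPS2}. In the literature on $W$--gravity, on the other hand, anomalies proportional to the higher spin sources are familiar \cite{Hull,Bergshoeff}. Consistent representatives have been constructed for $W_n$ \cite{AAC}, and the cohomology is completely known for spin 2 \cite{BTV}. We are not aware of a proof of the conjecture of \cite{BC}, or of a classification for $W_\infty$.

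In this paper we provide both. Section 2 collects what we need about the algebra and shows how its cocycle determines the moments. In section 3 we compute the divergence of every covariant current. In section 4 we prove the conjecture, with no restriction on the number of derivatives or on parity, and find the order in the sources at which its nonlinear extension first fails. In section 5 we include the higher spin gauge transformations and determine all anomalies, to all orders in the sources of all spins. We rely on the technique of contractible pairs \cite{BBH}, applied to Weyl anomalies in \cite{BTV,Boulanger}, and on a theorem of Grozman \cite{Grozman}. As in \cite{BC}, an anomaly is always a local functional of the background fields and ghosts.

\section{$W_\infty$ algebra and the moments of the radiation}

We follow the conventions of \cite{BC}. The metric is $ds^2=e^{\vp}du\,dv$, so that $g^{uv}=2e^{-\vp}$ and $R=-4e^{-\vp}\pa_u\pa_v\vp$. The chiral boson obeys $\pa_v\phi=\pa_v\bar\phi=0$ and $\langle\phi(u_1)\bar\phi(u_2)\rangle=-\hbar\log(u_1-u_2)$. We often write $\pa$ for $\pa_u$.

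\subsection{The currents and the cocycle}

To a polynomial $P(x,y)$ divisible by $xy$ we associate the current $j[P]$, by the rule $x^my^n\mapsto\,:\!\pa^m\phi\,\pa^n\bar\phi\!:$. The currents of \cite{BK,BC} are
\begin{equation}\label{Ps}
j^{(s)}=\frac{(4q)^{s-2}}{N_s}\,j[P_s],\qquad
P_s=\sum_{k=1}^{s-1}(-1)^kA^s_k\,x^ky^{s-k},\qquad
A^s_k=\frac1{s-1}\binom{s-1}{k}\binom{s-1}{s-k},
\end{equation}
where $N_s=P_s(-1,1)=\frac{(2s-2)!}{s!(s-1)!}$ and $q$ is a normalization parameter. Note that $P_s(y,x)=(-1)^sP_s(x,y)$. The Leibniz rule gives the Rodrigues formula
\[
P_s(\xi,1-\xi)=-\frac1{(s-1)!}\frac{d^{s-2}}{d\xi^{s-2}}\,[\xi(1-\xi)]^{s-1}.
\]
The ratio $P_t(\xi,1-\xi)/\xi(1-\xi)$ is a polynomial of degree $t-2$ with leading coefficient $(-1)^{t-1}N_t$. Taking $t\le s$ and integrating by parts $s-2$ times we get
\begin{equation}\label{orth}
\int_0^1 d\xi\,\frac{P_s(\xi,1-\xi)P_t(\xi,1-\xi)}{\xi(1-\xi)}=\frac{\delta_{st}}{s(s-1)(2s-1)},
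\qquad
\int_0^1 d\xi\,P_s(\xi,1-\xi)=-\frac{\delta_{s2}}6 .
\end{equation}
The second equation is the case $t=2$ of the first.

The currents generate the Lie algebra $\fg$ of differential operators $X=\sum_{n\ge1}a_n(u)\pa^n$ acting on $\phi$. Writing $P_s=-y\sum_{n=1}^{s-1}\pi_nx^n(x+y)^{s-1-n}$, we have
\[
\int du\,a\,j[P_s]=-\int du:\!\pa\bar\phi\;Q_s(a)\phi\!:\,,\qquad
Q_s(a)=\sum_n\pi_n\big((-\pa)^{s-1-n}a\big)\pa^n .
\]
Since $\pi_{s-1}=(-1)^sN_s\neq0$, every element of $\fg$ is uniquely a sum of operators $Q_s(a_s)$. In particular $Q_2(a)=a\pa$.

It is known \cite{KP,BKK} that
\begin{equation}\label{Psi}
\Psi(a\pa^m,b\pa^n)=(-1)^m\frac{m!\,n!}{(m+n+1)!}\int du\,(\pa^{m+n+1}a)\,b
\end{equation}
is a 2--cocycle of the Lie algebra of all differential operators, $m,n\ge0$. To diagonalize it on $\fg$, put $X_\xi=\sum_n(-\xi\pa)^na_n$. Euler's beta integral gives $\Psi(X,Y)=\int_0^1d\xi\int du\,(\pa X_\xi)\,Y_{1-\xi}$. Moreover $Q_s(a)_\xi=-(1-\xi)^{-1}P_s(\xi,1-\xi)(-\pa)^{s-1}a$. Hence (\ref{orth}) yields
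\begin{equation}\label{diag}
\Psi\big(Q_s(a),Q_t(b)\big)=\frac{\delta_{st}}{s(s-1)(2s-1)}\int du\;a\,\pa^{2s-1}b ,
\end{equation}
which are the central terms of $W_\infty$ \cite{PRS} in our normalization.

\subsection{The moments}

Consider any model with currents associated to $\fg$. Their expectation values form a linear functional $j$ on $\fg$, which for the free boson is $j(Q_s(a))=\int du\,a\,\langle j[P_s]\rangle$. Suppose that in every null coordinate the currents transform according to
\begin{equation}\label{law}
\delta_Xj(Y)=\gamma\,\Psi(X,Y)-j([X,Y]).
\end{equation}
For vector fields this is the Schwarzian law, with $\gamma=-\hbar c/2$ and $c$ the central charge. We shall see in section 5 that the inhomogeneous term in (\ref{law}) is the only one allowed by consistency.

Take a stationary state which is regular in the Kruskal coordinate $U=-e^{-\kappa u}$, and write $j(b\pa_U^n)=\int dU\,b\,f_n$. Stationarity is invariance under $U\pa_U$, and $\Psi(U\pa_U,\cdot)=0$ in this coordinate. Therefore $f_n\propto U^{-n-1}$, and regularity forces $f_n=0$. The state is then invariant also under $\pa_U=\kappa^{-1}e^{\kappa u}\pa_u$.

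In the coordinate $u$ we have $j(b\pa^n)=F_n\int du\,b$ with constants $F_n$. Define a linear functional on polynomials without constant term by $F[z^n]=F_n$. Setting (\ref{law}) to zero for $X=e^{\kappa u}\pa$ and $Y=b\pa^n$ we find
\[
F\big[z(z+\kappa)^n-(z-\kappa)z^n\big]=\frac{\gamma\,\kappa^{n+2}}{(n+1)(n+2)},\qquad n\ge1 .
\]
This system is triangular, and its solution is $F_n=\gamma\kappa^{n+1}B_{n+1}/(n+1)$, with $B_n$ the Bernoulli numbers. To verify this, set $\kappa=1$ and recall that the substitution $z^n\mapsto B_n$ sends $H(z+1)-H(z)$ to $H'(0)$. With $h=(z-1)z^n$, the proposed solution then gives $F[h(z+1)-h(z)]=\gamma\,(h(0)-\int_0^1h)$, which is the required value.

For $q=-i/4$, and with the factor $-1/2\pi$ of \cite{BC}, the spin $s$ flux is therefore
\begin{equation}\label{flux}
-\frac1{2\pi}\langle j^{(s)}\rangle=\frac{\hbar c}{4\pi}\,i^{s-2}\kappa^s\frac{B_s}{s}.
\end{equation}
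It vanishes for odd $s$, and for even $s$ it equals $\frac{\hbar c}{2\pi}\int_0^\infty d\omega\,\omega^{s-1}/(e^{2\pi\omega/\kappa}-1)$. These are the known values \cite{IMU1,BC}. What matters for us is that they follow from (\ref{law}) with no use of free fields.

\section{Covariant currents of arbitrary spin}

The covariant currents of \cite{IMU2,BC} are defined by point splitting in an affine parameter along the null line $v=\mathrm{const}$. Let $w(\xi)=w(\xi;u,v)$ be the point at affine parameter $\xi$ from $(u,v)$,
\begin{equation}\label{affine}
\int_u^{w(\xi)}du'\,e^{\vp(u',v)}=e^{\vp(u,v)}\,\xi .
\end{equation}
Then the prescription reads
\[
J[P]=P(\pa_\xi,\pa_\eta)\,\cJ\big|_{\xi=\eta=0},\qquad
\cJ=\phi(w(\xi))\,\bar\phi(w(\eta))+\hbar\log(\xi-\eta),
\]
and $J^{(s)}=(4q)^{s-2}J[P_s]/N_s$. All indices of these tensors are $u$, so $\nabla_v$ acts on them as $\pa_v$. The subtraction is invariant under translations of the affine parameter, which gives $\nabla_uJ[P]=J[(x+y)P]$.

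The only $v$ dependence of $\cJ$ is through $w$. Differentiating (\ref{affine}) we obtain
\[
f(\xi)\equiv g^{uv}\frac{\pa_vw}{\pa_\xi w}
=g^{uv}\Big(\xi\,\pa_v\vp(u,v)-\int_0^\xi d\xi'\,(\pa_v\vp)(w(\xi'),v)\Big).
\]
Thus $f(0)=f'(0)=0$ and $f''(\xi)=\frac12R(w(\xi),v)$, that is
\[
f(\xi)=\sum_{k\ge1}\frac{\nabla_u^{k-1}R}{2(k+1)!}\,\xi^{k+1},\qquad
g^{uv}\pa_v\cJ=\big(f(\xi)\pa_\xi+f(\eta)\pa_\eta\big)\cJ-\hbar\,\frac{f(\xi)-f(\eta)}{\xi-\eta}.
\]
Applying a homogeneous $P$ of degree $s$, we get
\begin{equation}\label{master}
g^{uv}\nabla_vJ[P]=\sum_{k\ge1}\frac{\nabla_u^{k-1}R}{2(k+1)!}\,J[L_kP]
-\frac\hbar2\,\nabla_u^{s-1}R\int_0^1d\xi\,P(\xi,1-\xi),
\end{equation}
where $L_k=x\pa_x^{k+1}+y\pa_y^{k+1}$. By (\ref{orth}), the last term vanishes for $P=P_s$ unless $s=2$.

It remains to evaluate $L_kP_s$. The operators $L_k$, $k\ge-1$, satisfy $[L_j,L_k]=(j-k)L_{j+k}$, with $L_{-1}=x+y$. The ratio $A^s_{k+1}/A^s_k=\frac{(s-k)(s-k-1)}{k(k+1)}$ shows that $L_1P_s=0$. It follows that
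\begin{equation}\label{sl2}
L_1L_{-1}^nP_t=n(2t+n-1)L_{-1}^{n-1}P_t .
\end{equation}
Since $P_t(-1,1)\neq0$, the $L_{-1}^nP_t$ are a basis of the polynomials divisible by $xy$. So we can write
\[
L_kP_s=\sum_{t}\alpha_{k,t}\,L_{-1}^{s-t-k}P_t .
\]

Fix $t$ and put $K=s-t$. The coefficient $\alpha_{K,t}$ is isolated by evaluating $L_KP_s$ at $(x,y)=(-1,1)$. Using $A^s_m=A^s_{s-m}$ and the Vandermonde identity, we find
\begin{equation}\label{top}
N_t\,\alpha_{K,t}=\big(1+(-1)^K\big)\sum_mA^s_m\,m(m-1)\cdots(m-K)
=\big(1+(-1)^K\big)\frac{(s+t-3)!}{(t-1)!\,(t-2)!}.
\end{equation}
The other coefficients follow from $L_1L_kP_s=(1-k)L_{k+1}P_s$ and (\ref{sl2}). For even $K\ge2$,
\[
\alpha_{K-n,t}=\frac{(-1)^n}{(2t)_n}\binom{K-2}{n}\alpha_{K,t},\qquad (2t)_n=2t(2t+1)\cdots(2t+n-1),
\]
and for odd $K$ they all vanish. Inserting these in (\ref{master}) we arrive at
\begin{align}\label{div}
g^{uv}\nabla_vJ^{(s)}={}&\frac{\hbar}{12}\,\delta_{s2}\nabla_uR
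+\sum_{\substack{2\le t\le s-2\\ s-t\ \mathrm{even}}}\frac{(4q)^{s-t}(s+t-3)!}{N_s\,(t-1)!\,(t-2)!}\nonumber\\
&\times\sum_{n=0}^{s-t-2}\binom{s-t-2}{n}\frac{(-1)^n\,(\nabla_u^{s-t-1-n}R)\,\nabla_u^nJ^{(t)}}{(s-t+1-n)!\,(2t)_n}.
\end{align}
For $(s,t)=(4,2),(5,3),(6,4)$ the coefficients are $\frac{16}5q^2$, $\frac{80}7q^2$, $\frac{80}3q^2$. For $(s,t)=(6,2)$ they are $\frac{128}{21}q^4$, $-\frac{320}{21}q^4$, $\frac{128}{21}q^4$. All of these agree with \cite{BC}.

In \cite{IMU2,BC} the trace anomaly is read off from the explicit $\hbar$ term of this equation. \emph{Eq.~(\ref{div}) shows that there is no such term for any $s\ge3$.}

\section{Trace anomalies}

We now turn to the model independent question. For each $s\ge3$ let $B^{(s)}$ be a symmetric source with $s$ lower indices, and $\tau^{(s)}$ a symmetric ghost with $s-2$ lower indices. Let $\sigma$ be the Weyl ghost. The coboundary operator of \cite{BC}, written for any spin, is
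\begin{equation}\label{delta}
\delta g=2\sigma g,\qquad \delta B^{(s)}=\lambda_s\sigma B^{(s)}+g\vee\tau^{(s)},\qquad
\delta\tau^{(s)}=(\lambda_s-2)\sigma\tau^{(s)},\qquad\delta\sigma=0,
\end{equation}
where $\vee$ is the symmetrized product. The value appropriate to a current of dimension $s$ is $\lambda_s=2s-2$, which we call canonical.

The cochains are diffeomorphism invariant integrals of polynomials in $R$, the sources, the ghosts and their covariant derivatives. The tensor $\epsilon_{\mu\nu}$ is allowed, and the number of derivatives is arbitrary. The \emph{order} of a cochain is its degree in the $B$'s and $\tau$'s, and it is preserved by $\delta$. At ghost number one, $\delta\Delta=0$ comprises the three consistency conditions of \cite{BC}. Order zero contains the usual anomaly $\int\sqrt{-g}\,\sigma R$, and \cite{BC} concerns order one with $s=4$.

\subsection{Reduction of the complex}

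Decompose each source uniquely as $B=B_0+g\vee\beta$ with $B_0$ traceless. Then $\delta B_0=\lambda\sigma B_0$, and $\tau'\equiv\delta\beta=\tau+(\lambda-2)\sigma\beta$ can replace $\tau$ as a variable. Let $\rho$ be the odd derivation which commutes with partial derivatives, sends $\tau'$ to $\beta$, and annihilates $g,\sigma,B_0,\beta$. The operator $\delta\rho+\rho\delta$ counts the factors $\beta$ and $\tau'$, so the part of a cocycle which contains them is exact. Hence $\tau$ anomalies are trivial at every order, and we may keep only $g$, $\sigma$ and $B_0$.

In conformal coordinates $B_0$ has two components. The combination $b=e^{(s-\lambda/2)\vp}B_0^{u\ldots u}$ is $\delta$--invariant and is a density of conformal weights $(h,\bar h)=(-\lambda/2,\,s-\lambda/2)$. Its partner $\bar b$ is obtained by exchanging $u$ and $v$. For canonical $\lambda$,
\[
b:\ (1-s,\,1),\qquad \bar b:\ (1,\,1-s).
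\]
On a density of weights $(h,\bar h)$ we have $\nabla_u=\pa_u-h\,\pa_u\vp$ and $\nabla_v=\pa_v-\bar h\,\pa_v\vp$. Since $\delta\vp=2\sigma$,
\begin{equation}\label{comm}
\delta\nabla_u=\nabla_u\delta-2h\,(\nabla_u\sigma),\qquad
\delta\nabla_v=\nabla_v\delta-2\bar h\,(\nabla_v\sigma).
\end{equation}
Put $r=\pa_u\pa_v\vp$, of weights $(1,1)$. For any field $\psi$ write $\psi_{mn}=\nabla_u^m\nabla_v^n\psi$. The $r_{mn}$, $\sigma_{mn}$, $b_{mn}$, $\bar b_{mn}$ are algebraically independent, and together with powers of $e^\vp$ they generate all covariant local expressions.

By polarization, the cochains of order $l+1$ are a direct summand of the complex of cochains linear in each of $l+1$ independent sources $b^0,\ldots,b^l$. Each $b^i$ may be of type $b$ or $\bar b$, and we denote its weights by $(h_i,\bar h_i)$. After integration by parts, such a cochain is uniquely a sum of terms
\[
\int du\,dv\;b^0\,e^{\nu\vp}A ,
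\]
where $A$ is a polynomial in the generators, linear in each of $b^1,\ldots,b^l$, of weights $(1-h_0-\nu,\,1-\bar h_0-\nu)$. The differential acts on $A$ as $2\nu\sigma+\delta$, and $\delta$ of a generator never contains the undifferentiated $\sigma$. For $\nu\neq0$ the operator $(2\nu)^{-1}\pa/\pa\sigma$ is therefore a contracting homotopy. We are left with $\nu=0$.

Next we eliminate the curvature. We have $\delta r_{mn}=2\sigma_{m+1,n+1}+\ldots$, where the omitted terms contain $r$ or its derivatives, and lower derivatives of $\sigma$. So the $\delta r_{mn}$ can replace the mixed derivatives of $\sigma$ as generators. The ideal $I$ generated by all $r_{mn}$ and $\delta r_{mn}$ is $\delta$--stable. The complex $I^p/I^{p+1}$ is the tensor product of the quotient by $I$ with the polynomials of degree $p$ in the pairs $(r_{mn},\delta r_{mn})$, and the latter are acyclic for $p\ge1$. At fixed weights only finitely many $p$ occur. Thus $I$ is acyclic, and we can work modulo $I$.

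The surviving ghosts are $\sigma$, $\sigma_m\equiv\sigma_{m0}$ and $\bar\sigma_n\equiv\sigma_{0n}$, with $m,n\ge1$. Modulo $I$ the two covariant derivatives commute, and $\nabla_v\sigma_m=\nabla_u\bar\sigma_n=0$. Let $M_h$ be the space with basis $e_0,e_1,\ldots$, where $e_m$ has weight $h+m$, and identify $b^i_{mn}$ with $e_m\otimes e_n\in M_{h_i}\otimes M_{\bar h_i}$. Iterating (\ref{comm}) gives
\begin{equation}\label{red}
\delta e_m=-2\sum_{k=1}^m\left[\binom m{k+1}+h\binom mk\right]\sigma_k\,e_{m-k},\qquad
\delta\sigma_m=-2\sum_{k=1}^{m-1}\binom m{k+1}\sigma_k\sigma_{m-k},
\end{equation}
and the same formulas with bars for the second factor. The quotient therefore factorizes as $\Lambda[\sigma]\otimes\cK\otimes\bar\cK$, where
\[
\cK=\Lambda[\sigma_1,\sigma_2,\ldots]\otimes M_{h_1}\otimes\cdots\otimes M_{h_l}\quad\text{at weight }1-h_0 ,
\]
and $\bar\cK$ is defined in the same way with the barred weights. Complexes of this kind are familiar from the cohomology of vector fields on the line \cite{FF}. By the K\"unneth formula, the space of anomalies is
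\begin{equation}\label{kunneth}
\sigma\,H^0(\cK)\otimes H^0(\bar\cK)\ \oplus\ H^1(\cK)\otimes H^0(\bar\cK)\ \oplus\ H^0(\cK)\otimes H^1(\bar\cK).
\end{equation}
In particular it vanishes whenever $H^0(\cK)=H^0(\bar\cK)=0$.

\subsection{The first three orders}

At order one there are no factors $M_h$, and $H^0$ consists of the constants, of weight 0. We have $\delta\sigma_1=\delta\sigma_2=0$. For $m\ge3$ the coefficient of $\sigma_1\sigma_{m-1}$ in $\delta\sigma_m$ is $-2\big(\binom m2-1\big)\neq0$. So $H^1$ occurs only at weights 1 and 2. By (\ref{kunneth}), the weights of $\cK$ and $\bar\cK$ must differ by at most 2 for an anomaly to exist. They differ by $s$, whatever the value of $\lambda_s$. Hence there is no anomaly for $s\ge3$.

From now on the $\lambda_s$ are canonical, and $s_i$ is the spin of $b^i$. Suppose there are at least two sources, all of type $b$. Then $\bar\cK$ is to be taken at weight 0, while its lowest weight is $l\ge1$, so it is empty. The same holds for type $\bar b$. Both types must therefore be present.

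At order two let $b^0$ be of type $b$ and $b^1$ of type $\bar b$. The ghost free part of $\cK$ is spanned by $e_{s_0-1}\in M_1$, and that of $\bar\cK$ by $e_{s_1-1}\in M_{1-s_1}$. By (\ref{red}), the coefficients of $\sigma_1$ and $\bar\sigma_1$ in their variations are $-s_0(s_0-1)$ and $s_1(s_1-1)$. Both groups $H^0$ vanish, so there is no anomaly.

At order three we may assume, exchanging $u$ and $v$ if necessary, that $b^0$ is of type $\bar b$ and $b^1,b^2$ of type $b$. Then $\cK$ is built on $M_{1-s_1}\otimes M_{1-s_2}$ at weight 0. An element of $H^0(\cK)$ is a bilinear differential operator on densities on the line which is covariant and independent of $\vp$, and it has order $s_1+s_2-2\ge4$. Grozman's theorem \cite{Grozman} states that there is no nonzero invariant bilinear differential operator on densities of order greater than 3. Hence $H^0(\cK)=0$.

The complex $\bar\cK$ is built on $M_1\otimes M_1$ at weight $s_0$. Under $e_m\otimes e_n\mapsto x^{m+1}y^{n+1}$, eq.~(\ref{red}) becomes $\delta P=-2\sum_k\bar\sigma_kL_kP/(k+1)!$. By (\ref{sl2}), the kernel of $L_1$ in degree $s_0$ is spanned by $P_{s_0}$. By (\ref{top}), $L_2P_{s_0}\neq0$ for $s_0\ge4$. Hence $H^0(\bar\cK)=0$ unless $s_0=3$.

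Collecting these results: \emph{for sources of spins $s\ge3$ there is no trace anomaly of order one, for any Weyl weights. For canonical weights there is none of order two, and none of order three unless one of the sources has spin 3.} The first statement is the conjecture of \cite{BC}. The second shows that the even spin currents, which carry the fluxes (\ref{flux}), are anomaly free through third order.

\subsection{Limits of the vanishing result}

The exception for spin 3 does occur. Let $b$ and $\bar b$ be the two components of the spin 3 source, of weights $(-2,1)$ and $(1,-2)$, and define
\begin{align*}
X&=b\,\nabla_u\nabla_vb-\nabla_ub\,\nabla_vb+r\,b^2=b\,\pa_u\pa_vb-\pa_ub\,\pa_vb ,\\
Y&=3X\,\nabla_u\bar b+\bar b\,\nabla_uX=3X\,\pa_u\bar b+\bar b\,\pa_uX .
\end{align*}
The first forms show that $X$ and $Y$ are densities of weights $(-3,3)$ and $(-1,1)$. The second forms show that they are $\delta$--invariant. Since $\delta\nabla_u^2\sigma=-2\sigma_1\sigma_1=0$,
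\begin{equation}\label{cubic}
\Delta=\int du\,dv\;Y\,\nabla_u^2\sigma=-\int du\,dv\;\bar b\,\big(2\sigma_2\nabla_uX+3\sigma_3X\big)
\end{equation}
is a cocycle.

To see that it is nontrivial, polarize in $b$ and reduce modulo $I$. Then $X$ becomes proportional to $(e_0\wedge e_1)\otimes(e_0\wedge e_1)$. The expression in brackets in (\ref{cubic}) is nonzero, is antisymmetric in the two factors $M_{-2}$, and contains no $\sigma_1$. A primitive could be taken antisymmetric too, so its $\cK$ factor would be a combination of $e_0\wedge e_4$ and $e_1\wedge e_3$. The coefficients of $\sigma_1$ in their variations are
\[
4\,e_0\wedge e_3\qquad\text{and}\qquad 4\,e_0\wedge e_3+6\,e_1\wedge e_2 .
\]
These are linearly independent, so the primitive would have to vanish, a contradiction. Adding the mirror image of (\ref{cubic}) gives a nontrivial parity even cocycle. It is the change in the ordinary trace anomaly under a shift of the inverse metric by $Y$ and its mirror.

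The restriction to two dimensions is also essential. In four dimensions let $W_{ABCD}$ be the Weyl spinor, and let $Z$ be the real part of the traceless symmetric tensor
\[
W_{(AB}{}^{EF}W_{CD)EF}\,\bar W_{A'B'C'D'} .
\]
It satisfies $\delta Z_{\mu\nu\alpha\beta}=-2\sigma Z_{\mu\nu\alpha\beta}$, as does a spin 4 current of dimension 6. For the source of such a current, $\int d^4x\sqrt{-g}\,\sigma B^{\mu\nu\alpha\beta}Z_{\mu\nu\alpha\beta}$ is a cocycle of order one. By homogeneity, a counterterm cancelling it could be chosen invariant under constant rescalings. Its variation would then vanish for constant $\sigma$, which this cocycle does not. So the spin 4 result of \cite{BC} has no four--dimensional analogue.

\section{$W_\infty$ gauge anomalies}

The operator (\ref{delta}) contains neither the higher spin gauge transformations nor the mixing of different spins visible in (\ref{div}). We now include both. Couple the outgoing field to a source $\mu=\sum_{s\ge2}Q_s(\mu^{(s)})$ with values in $\fg$, so that $\pa_v\phi=\mu\phi$. Here $\mu^{(2)}$ is a Beltrami coefficient of the metric, and at linear order around flat space $\mu^{(s)}$ is proportional to $B^{u\ldots u}$. The equation is covariant under $\sB\phi=C\phi$, with $C=\sum_{s\ge2} Q_s(C^{(s)})$, provided
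\begin{equation}\label{brst}
\sB\mu=\pa_vC+[C,\mu],\qquad \sB C=C^2 .
\end{equation}
Diffeomorphisms are the special case $C=\xi^u\pa_u+\xi^v\mu$. The ingoing sector has fields $\bar\mu,\bar C$ obeying (\ref{brst}) with $u$ and $v$ exchanged.

The conformal factor and the trace parts of the sources, collectively $\chi$, are shifted by $\sigma$ and $\tau$. As in section 4.1 we take their full variations as the new ghosts:
\begin{equation}\label{pairs}
\sB\chi=\theta,\qquad\sB\theta=0 .
\end{equation}
Eqs.~(\ref{brst}) and (\ref{pairs}) define the complex we study. For spin 2 it is the Beltrami form of diffeomorphisms and Weyl transformations \cite{BTV}.

The cochains are formal sums of integrals of monomials in the fields, the ghosts and their derivatives, with constant coefficients and no field independent term. We require only that each given list of fields occur in finitely many monomials. Thus there is no bound on the spins or on the order, and no covariance is assumed.

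Let $\Omega$ be the corresponding space of local forms. By the algebraic Poincar\'e lemma and the descent equations \cite{BBH}, the cohomology of $\sB$ at ghost number $n$ equals that of $\sB+d$ on $\Omega$ in total degree $n+2$. Define
\[
\tilde C=C+dv\,\mu,\qquad \tilde{\bar C}=\bar C+du\,\bar\mu .
\]
From (\ref{brst}),
\begin{equation}\label{russian}
(\sB+d)\tilde C=\tilde C^2+du\,\pa_u\tilde C,\qquad
(\sB+d)\tilde{\bar C}=\tilde{\bar C}{}^2+dv\,\pa_v\tilde{\bar C},
\end{equation}
where the derivatives act on the coefficients of the operators. So $du$, $dv$ and the components of $\pa_u^m\tilde C$ and $\pa_v^m\tilde{\bar C}$ generate a subcomplex $\Omega'$.

This subcomplex carries all the cohomology. Let $\sB_0$ be the part of $\sB$ which preserves the number of fields. As further generators of $\Omega$ take all derivatives of $\mu,\bar\mu,\chi$ and their images under $\sB_0+d$. These images replace the derivatives of $\pa_vC$, $\pa_u\bar C$ and $\theta$. The change of variables is linear and invertible, and it acts on each spin separately. The new generators form contractible pairs, so $\Omega/\Omega'$ is acyclic for $\sB_0+d$. Now the term with fewest fields in a cocycle of $\sB+d$ in $\Omega/\Omega'$ is closed under $\sB_0+d$. It can therefore be removed by a coboundary, and iteration removes the whole cocycle. Thus $\Omega/\Omega'$ is acyclic for $\sB+d$ as well.

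By (\ref{russian}), $\Omega'$ is the direct sum of three complexes, according to whether a monomial contains only $\tilde C$, only $\tilde{\bar C}$, or both. In the third, the derivative terms of (\ref{russian}) form a tensor product of two one--dimensional de Rham complexes. The cohomology of each factor is proportional to $du$ or to $dv$, because a total derivative annihilates no field dependent polynomial. A class thus needs $du\,dv$ and at least two ghosts. This summand contributes nothing in total degree less than 4.

In the first summand $dv$ is a spectator. What remains is the descent complex for functionals $\int du\,\omega(C,\ldots,C)$ on the line, with differential $\sB C=C^2$. These functionals are the local Lie algebra cochains of $\fg$ with constant coefficients, and we call their cohomology $H^p_{\rm loc}(\fg)$, $p\ge1$. A class in $H^p_{\rm loc}$ has total degree $p+1$, or $p+2$ after multiplication by $dv$. This summand therefore contributes $H^2_{\rm loc}\oplus H^1_{\rm loc}$ at ghost number one and $H^1_{\rm loc}$ at ghost number zero. The second summand is its mirror image.

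We show in the Appendix that $H^1_{\rm loc}=0$ and that $H^2_{\rm loc}$ is spanned by $\Psi$. The corresponding functional is the $du\,dv$ component of $du\,\Psi(\tilde C,\tilde C)$, and by (\ref{diag}) it is proportional to
\begin{equation}\label{anomaly}
\cA=\int dv\,\Psi(C,\mu)=\sum_{s\ge2}\frac1{s(s-1)(2s-1)}\int du\,dv\;C^{(s)}\pa_u^{2s-1}\mu^{(s)} .
\end{equation}
We conclude that \emph{to all orders in the sources of all spins, every solution of the consistency conditions equals $\gamma\cA+\bar\gamma\bar\cA$ up to the variation of a local counterterm. The constants $\gamma,\bar\gamma$ are uniquely determined, and there is no nonzero invariant local functional of the sources.} The same proof applies to $W_{1+\infty}$, where operators of order zero are admitted, with $\cA=\int dv\,\Psi(C,\mu)$.

The terms of (\ref{anomaly}) are the universal anomalies of $W$--gravity \cite{Hull,Bergshoeff}; the new statement is that there are no others. Three consequences follow.

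First, $\cA$ contains no $\theta$. So the gauge symmetry admits no independent trace anomaly at any order. When the higher spin sources vanish, only the spin 2 term is left, which is the usual anomaly of the energy--momentum tensor. On a purely gravitational background there is thus no higher spin anomaly in either the trace or the divergence, for any spin.

Second, this last property is lost as soon as the sources are turned on. No counterterm can change the coefficient of $C^{(s)}\pa_u^{2s-1}\mu^{(s)}$. Indeed, a quadratic counterterm contributes to terms in $C^{(s)}\mu^{(s)}$ only with a derivative $\pa_v$. A linear one contributes through $[C,\mu]$, with at most $2s-3$ derivatives. Hence if $\gamma\neq0$ the gauge symmetry of every spin is anomalous.

Third, the anomalous Ward identity reads
\[
\pa_vj(Y)=\gamma\,\Psi(\mu,Y)-j([\mu,Y])
\]
for $v$--independent $Y$. This says that the currents evolve by the transformation (\ref{law}) with $X=\mu$. The law assumed in section 2.2 is therefore the only consistent one, up to local redefinitions of the currents, and the single coefficient $\gamma$ fixes all the moments (\ref{flux}).

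\section{Conclusion}

We have extended the explicit computation of \cite{BC} from $s\le6$ to all spins, and its cohomological result from $s=4$ to all $s\ge3$. In the complex of \cite{BC} the absence of anomalies persists at second order in the sources and first fails at third order, where a spin 3 source is needed. Once the $W_\infty$ gauge symmetry is imposed, the classification is complete to all orders and leaves one anomaly for each chirality. Its higher spin components vanish on a gravitational background, in agreement with \cite{BC,BCPS1}. They nevertheless determine the higher moments, in the spirit of \cite{IMU3}.

We have not listed all the cocycles of (\ref{delta}) of order three with a spin 3 source, nor those of higher order, although (\ref{kunneth}) reduces each case to finite linear algebra. The fluxes (\ref{flux}) are two--dimensional and include no greybody factors. The example at the end of section 4.3 shows that the four--dimensional problem has a different answer already at linear order.

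\appendix
\section{Local cohomology of $\fg$}

The uniqueness of the central extension of the algebra of all differential operators is known \cite{Feigin,LW}. We need the version for local cochains and for the subalgebra $\fg$, so we give a direct proof. It holds both when the orders of the operators are $n\ge1$ and when they are $n\ge0$.

For $Z=z\pa^n$ with compact support we have $(n+1)Z=[\pa,uZ]-[u\pa,Z]$, and $\pa$ and $u\pa$ can be cut off outside the support. So every such operator is a sum of commutators. A closed 1--cochain vanishes on commutators, hence $H^1_{\rm loc}=0$.

A local 2--cochain has the form
\[
\omega(a\pa^m,b\pa^n)=\sum_D\omega^D_{mn}\int du\,(\pa^Da)\,b ,
\]
with a finite sum for each $m,n$. We call $D-m-n-1$ the grade of a term. The cocycle condition is
\begin{equation}\label{coc}
\omega([Z,X],Y)+\omega(X,[Z,Y])=\omega(Z,[X,Y]).
\end{equation}
By locality, $Z$ may have polynomial coefficients when $X$ and $Y$ have compact support.

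For $Z=\pa$ the left side of (\ref{coc}) vanishes, so $\omega(\pa,\cdot)=0$. Consequently $\omega(u\pa,\cdot)$ has constant coefficients: it is a combination of the 1--cochains $\ell_n(X)=\int du\,a_n$. For $Z=u\pa$ the left side of (\ref{coc}) multiplies each term of $\omega$ by its grade. The coboundary of $\ell_n$ has grade $-n-1$. It follows that all components of $\omega$ of nonzero grade are coboundaries, and that no nonzero coboundary has grade zero. So $H^2_{\rm loc}$ is the space of cocycles of the form
\[
\omega(a\pa^m,b\pa^n)=\omega_{mn}\int du\,(\pa^{m+n+1}a)\,b .
\]

Now take $Z=u\pa^2$. Then $\omega(Z,\cdot)=0$, since at least three derivatives act on $u$. Moreover
\[
[u\pa^2,a\pa^m]=(2ua'-ma)\pa^{m+1}+ua''\pa^m .
\]
Insert this in (\ref{coc}) with $X=a\pa^m$, $Y=b\pa^n$, and integrate by parts. The coefficients of the independent forms $\int u\,(\pa^{m+n+3}a)\,b$ and $\int(\pa^{m+n+2}a)\,b$ give
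\begin{gather*}
\omega_{m+1,n}+\omega_{mn}-\omega_{m,n+1}=0,\\
(m+2n+4)\,\omega_{m+1,n}+(m+n+3)\,\omega_{mn}-(n+2)\,\omega_{m,n+1}=0 .
\end{gather*}
These are equivalent to
\[
\omega_{m+1,n}=-\frac{m+1}{m+n+2}\,\omega_{mn},\qquad
\omega_{m,n+1}=\frac{n+1}{m+n+2}\,\omega_{mn}.
\]
All coefficients are thus determined by the lowest one, and $\omega$ is a multiple of (\ref{Psi}). Since $\Psi$ is a nonzero cocycle of grade zero, it spans $H^2_{\rm loc}$.

\end{document}
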